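# An elementary proof that the $\mathbb T^3$-invariant hypersymplectic flow on $\mathbb T^4$ converges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fine, He and Yao proved that the hypersymplectic flow on $\mathbb T^4$, started at a $\mathbb T^3$-invariant structure in symmetric normal form, exists for all time and converges modulo diffeomorphisms to a flat hyperkähler structure. We give a short proof using only calculus on the circle and textbook parabolic theory. A change of variable turns the flow into the strictly parabolic system $A_t=((\det A)^{-2/3}A_y)_y$. The maximum principle and one energy inequality then give global existence and convergence together. The proof also shows that the flow converges exponentially, without pulling back by diffeomorphisms, for all $\mathbb T^3$-invariant initial data.

## 1. Introduction

A *hypersymplectic structure* on a 4-manifold is a triple $\omega=(\omega_1,\omega_2,\omega_3)$ of 2-forms all of whose nontrivial constant linear combinations are symplectic. There is a unique volume form $\mu$ for which the matrix
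$$Q_{ij}=\frac{\omega_i\wedge\omega_j}{2\mu}$$
is positive definite with determinant 1. There is then a unique metric $g$ with volume form $\mu$ for which the $\omega_i$ are self-dual.

We call $\omega$ *hyperkähler* if $Q$ is constant. In that case $g$ is Ricci-flat and the $\omega_i$ are parallel. If $Q=I$, they are the three Kähler forms of a hyperkähler metric. Donaldson [Don] conjectured that on a compact manifold every hypersymplectic structure with $\int\omega_i\wedge\omega_j=2\delta_{ij}$ deforms to such a triple through cohomologous hypersymplectic structures. To approach this, Fine and Yao [FY] introduced the *hypersymplectic flow*
$$\partial_t\omega=d\big(Q\,d^*(Q^{-1}\omega)\big).\tag{1}$$

Let $S^1=\mathbb R/2\pi\mathbb Z$. Give $\mathbb T^4=S^1\times\mathbb T^3$ coordinates $(x,x_1,x_2,x_3)$, and let $\mathbb T^3$ act by translating the last three. Repeated indices are summed from 1 to 3. An invariant structure is in *symmetric normal form* if
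$$\omega_i=\alpha_{ij}(x)\,dx\wedge dx_j+\tfrac12\epsilon_{ijk}\,dx_j\wedge dx_k,\qquad \alpha_{ij}=\alpha_{ji}.$$

**Theorem 1.** *Let $\omega$ be a smooth $\mathbb T^3$-invariant hypersymplectic structure on $\mathbb T^4$, for example one in symmetric normal form. Let $\bar\omega$ be the cohomologous triple with constant coefficients.*

*(a) The flow $\omega(t)$ starting at $\omega$ exists for all $t\ge0$. There are $\delta>0$ and a diffeomorphism $\Phi$ isotopic to the identity such that*
$$\|\omega(t)-\Phi^*\bar\omega\|_{C^k}\le C_ke^{-\delta t}\qquad\text{for every }k.$$

*(b) There is a smooth path of diffeomorphisms $G(t)$, with $G(0)=\mathrm{id}$, such that $G(t)^*\omega(t)\to\bar\omega$ in $C^\infty$.*

*(c) The triple $\bar\omega$ is hyperkähler and flat. Up to diffeomorphism it is the only hyperkähler structure in $[\omega]$.*

*(d) Donaldson's conjecture holds for $\omega$. Each form $\xi_i\omega_i$, with $\xi\in\mathbb R^3\setminus\{0\}$, is the Kähler form of a flat metric.*

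### Previous results

For symmetric normal form, global existence and convergence modulo diffeomorphisms, with the consequence (d), are the main theorem of Fine, He and Yao [FHY1]. Huang, Wang and Yao [HWY] had earlier treated diagonal $\alpha$.

The only proof I know of the theorem of [FHY1] is the original one. It works with a system that is not parabolic and has three stages.

1. It bounds the torsion by a long computation and a separate matrix inequality.
2. It deduces global existence from the Fine–Yao extension theorem [FY].
3. It proves convergence by bounding curvature through a blow-up argument. This uses the Lotay–Wei estimates for the $G_2$-Laplacian flow [LW1], the Cheeger–Gromov–Taylor injectivity radius estimate, Cheeger–Gromov compactness and the Cheeger–Gromoll splitting theorem.

Convergence of (1) is also known near hyperkähler structures [LW2] and for data of Kähler type [PS]. Donaldson's conjecture was proved without the flow for circle-invariant structures in [FHY2], and a proof in general is announced in [OAI]. The existence of a deformation does not by itself give convergence of the flow.

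### What is new

The main contribution is the simpler proof.

* An explicit change of variable makes the system strictly parabolic, in divergence form, with a scalar diffusion coefficient. One energy inequality on the circle then replaces stages 2 and 3. No curvature estimate, blow-up argument or extension theorem for (1) is needed.
* Stage 1 is replaced by the exact identity (7), which takes a few lines to derive. The idea of applying the maximum principle to the torsion, and the resulting decay bound, are due to [HWY, FHY1].

Exponential convergence of the unmodified flow is a by-product. So is the removal of the hypothesis $\alpha=\alpha^T$, although the reduction needed for that is already in [FHY1]. We reprove that reduction, and assume no result of [FHY1] or [HWY].

### Standard facts used

Besides the scalar maximum principle and the Wirtinger and Gronwall inequalities, the analysis uses two textbook facts.

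**(F1) Local existence** [Tay, Ch. 15]. Let $U\subset\mathbb R^n$ be open, and let $a:U\to(0,\infty)$ and $u_0:S^1\to U$ be smooth. Then $u_t=(a(u)u_y)_y$ has a unique smooth $U$-valued solution with $u(\cdot,0)=u_0$ on some time interval $[0,\varepsilon)$.

**(F2) The Gagliardo–Nirenberg–Moser product inequality** [Tay, Ch. 13, §3]. If $u:S^1\to\mathbb R^n$ is smooth and $l_1,\dots,l_r\ge0$ are integers with sum at most $m$, then
$$\big\|\,|\partial^{l_1}u|\cdots|\partial^{l_r}u|\,\big\|_{L^2}\le C(m,r,n)\,\|u\|_{L^\infty}^{r-1}\|u\|_{H^m}.$$

We construct a global solution of (1) directly. Smooth solutions of (1) on a compact manifold are determined by their initial data ([BX], [FY, §2.2]). This is needed only to call our solution *the* flow.

## 2. Reduction to the circle

Let $\mathcal P$ be the cone of positive definite symmetric $3\times3$ matrices. Given $\alpha:S^1\to\mathcal P$ and $\gamma:S^1\to\mathbb R^3$, define the closed forms
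$$\theta_j=dx_j-\gamma_j\,dx,\qquad \sigma_i=\tfrac12\epsilon_{ijk}\,\theta_j\wedge\theta_k,$$
and the triple
$$\begin{aligned}\omega[\alpha,\gamma]_i&=\alpha_{ij}\,dx\wedge\theta_j+\sigma_i\\&=(\alpha_{ij}+\epsilon_{ijk}\gamma_k)\,dx\wedge dx_j+\tfrac12\epsilon_{ijk}\,dx_j\wedge dx_k.\end{aligned}\tag{2}$$
Symmetric normal form corresponds to $\gamma=0$.

**Lemma 2** (cf. [FHY1, §2]). *Fix $\gamma$. Then $\omega[\alpha(t),\gamma]$ solves (1) if and only if*
$$\alpha_t=(V^{-1}Q_x)_x,\qquad\text{where } V=(\det\alpha)^{1/3},\quad Q=\alpha/V.\tag{3}$$

*Proof.* Put $e=V\,dx$ and $\nu=\theta_1\wedge\theta_2\wedge\theta_3$. Since $\omega_i\wedge\omega_j=2\alpha_{ij}\,dx\wedge\nu$, we have $\mu=e\wedge\nu$ and $Q=\alpha/V$.

As $\det Q=1$, the metric $e^2+Q_{ij}\theta_i\theta_j$ has volume form $\mu$, and its Hodge star satisfies
$$*(e\wedge Q_{ij}\theta_j)=\sigma_i,\qquad *(e\wedge\sigma_i)=Q_{ij}\theta_j.$$
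By the first formula $\omega_i=e\wedge Q_{ij}\theta_j+\sigma_i$ is self-dual, so this metric is $g$. Using $d^*=-*d*$, $d\omega=0$ and the second formula, we get
$$Q\,d^*(Q^{-1}\omega)=-V^{-1}Q\,(Q^{-1})_x*(e\wedge\sigma)=V^{-1}Q_x\,\theta.$$
So the right side of (1) is $(V^{-1}Q_x)_x\,dx\wedge\theta$. The left side is $\alpha_t\,dx\wedge\theta$. ∎

## 3. Solving the reduced equation

Let $\mathcal D$ be the set of smooth $h:\mathbb R\to\mathbb R$ with $h'>0$ and $h(x+2\pi)=h(x)+2\pi$. This set is convex, and its elements induce diffeomorphisms of $S^1$.

**Theorem 3.** *Let $\alpha_0:S^1\to\mathcal P$ be smooth, with mean value $\bar\alpha$. Then (3) has a smooth solution $\alpha:S^1\times[0,\infty)\to\mathcal P$ with initial value $\alpha_0$. For some $h_\infty\in\mathcal D$ and $\delta>0$,*
$$\|\alpha(\cdot,t)-h_\infty'\,\bar\alpha\|_{C^k}\le C_ke^{-\delta t}\qquad\text{for every }k.$$

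Below, $|\cdot|$ is the Euclidean norm on matrices. The constants $C$ and $C_k$ depend only on $\alpha_0$ and $k$, and may change from line to line.

### Step 1. A parabolic equation

Put
$$\kappa=\operatorname{tr}\bar\alpha,\qquad h_0(x)=\frac1\kappa\int_0^x\operatorname{tr}\alpha_0 .$$
Then $h_0\in\mathcal D$. Define $A_0:S^1\to\mathcal P$ by $\alpha_0(x)=h_0'(x)A_0(h_0(x))$. It has constant trace $\kappa$ and mean value $\bar\alpha$.

By (F1), the problem
$$A_t=(aA_y)_y,\qquad a=(\det A)^{-2/3},\qquad A(\cdot,0)=A_0\tag{4}$$
has a smooth $\mathcal P$-valued solution on a maximal interval $[0,t_*)$. On this interval define $h(\cdot,t)\in\mathcal D$ by flowing along the periodic vector field $\frac12a_y$:
$$h_t=\tfrac12a_y(h,t),\qquad h(\cdot,0)=h_0.$$
We claim that
$$\alpha(x,t)=h_x(x,t)\,A(h(x,t),t)\tag{5}$$
solves (3). Evaluate all functions of $y$ at $y=h(x,t)$. Then
$$V=h_x/\sqrt a,\qquad Q=\sqrt a\,A,\qquad V^{-1}\partial_x=\sqrt a\,\partial_y.$$
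Therefore
$$V^{-1}Q_x=\sqrt a\,(\sqrt a\,A)_y=aA_y+\tfrac12a_yA=aA_y+h_tA.$$
Differentiating (5) in time gives
$$\alpha_t=h_xA_t+(h_tA)_x=(aA_y+h_tA)_x,$$
which proves the claim.

### Step 2. The solution stays in a compact set

Every linear function $u$ of the entries of $A$ solves the scalar equation $u_t=(au_y)_y$. Choose $m>0$ with $A_0\ge mI$. The maximum principle, applied to $\operatorname{tr}A$ and to $\xi^TA\xi$ for each $\xi\in\mathbb R^3$, gives
$$\operatorname{tr}A=\kappa,\qquad A\ge mI.$$
So $A$ and $Q$ stay in fixed compact subsets of $\mathcal P$. The trace identity and the arithmetic–geometric mean inequality also give
$$A=\frac{\kappa\,Q}{\operatorname{tr}Q},\qquad a\ge\lambda:=\frac9{\kappa^2}.\tag{6}$$

### Step 3. The gradient decays

In this step we use the variables $(x,t)$ and write $\partial_s=V^{-1}\partial_x$. Set
$$B=Q^{-1}Q_s,\qquad W=Q^{-1}Q_t,\qquad T=\operatorname{tr}(B^2),\qquad N=B^2-\tfrac13TI.$$
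The function $T$ is the torsion quantity of [HWY, FHY1]. We show that
$$T_t=T_{ss}-2\operatorname{tr}\big((B_s-N)^2\big)-\tfrac13T^2.\tag{7}$$

Since $\det Q=1$, both $B$ and $W$ are trace-free. Equation (3) says $(VQ)_t=VQ_{ss}$. Multiplying by $(VQ)^{-1}$ gives $W+(V_t/V)I=B_s+B^2$. The trace and trace-free parts of this equation are
$$V_t/V=\tfrac13T,\qquad W=B_s+N.$$
The first of these gives $\partial_t\partial_s=\partial_s\partial_t-\frac13T\partial_s$. Hence
$$B_t=-WB+Q^{-1}(QW)_s-\tfrac13TB=W_s+[B,W]-\tfrac13TB.$$
Now $\operatorname{tr}(B[B,W])=0$. Also $\operatorname{tr}(BN_s)=2\operatorname{tr}(B^2B_s)=2\operatorname{tr}(NB_s)$, because $B$ and $B_s$ are trace-free. Thus
$$\begin{aligned}
T_t=2\operatorname{tr}(BB_t)&=2\operatorname{tr}(BB_{ss})+4\operatorname{tr}(NB_s)-\tfrac23T^2\\
&=T_{ss}-2\operatorname{tr}(B_s^2)+4\operatorname{tr}(NB_s)-\tfrac23T^2\\
&=T_{ss}-2\operatorname{tr}\big((B_s-N)^2\big)+2\operatorname{tr}(N^2)-\tfrac23T^2.
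\end{aligned}$$
By Cayley–Hamilton, $B^3=\frac12TB+(\det B)I$. So $\operatorname{tr}(B^4)=\frac12T^2$ and $\operatorname{tr}(N^2)=\operatorname{tr}(B^4)-\frac13T^2=\frac16T^2$. This proves (7).

The matrix
$$Q(B_s-N)=Q_{ss}-2Q_sQ^{-1}Q_s+\tfrac13TQ$$
is symmetric. So $B_s-N$ is self-adjoint for the inner product $Q$, and its square has nonnegative trace. Hence $T_t\le T_{ss}-\frac13T^2$. Choose $t_0>0$ with $T(\cdot,0)\le3/t_0$. The function $w=3/(t+t_0)$ solves $w'=-\frac13w^2$, so the maximum principle gives $T\le w$.

Finally, $T=|Q^{-1/2}Q_sQ^{-1/2}|^2$, and (6) gives $A_y=a^{-1/2}(\kappa Q/\operatorname{tr}Q)_s$. By Step 2, therefore,
$$|A_y|^2\le C|Q_s|^2\le CT\le\frac{C}{1+t}.\tag{8}$$

### Step 4. One energy inequality

We return to the variables $(y,t)$. For $k\ge1$ let
$$E_k(t)=\int_{S^1}|\partial_y^kA|^2\,dy.$$
Wirtinger's inequality gives $E_k\le E_{k+1}$. Write
$$\partial_y^k(aA_y)=a\,\partial_y^{k+1}A+R_k.$$
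By the chain and product rules, $R_k$ is a finite sum of multilinear expressions in $\partial_y^{l_1}A_y,\dots,\partial_y^{l_r}A_y$, where $r\ge2$ and
$$l_1+\dots+l_r=k+1-r\le k-1.$$
The coefficients are smooth functions of $A$, so they are bounded by Step 2. Apply (F2) with $u=A_y$. Since $r\geq 2$ and $\|A_y\|_{H^{k-1}}^2\le kE_k$, the bound (8) gives
$$\|R_k\|_{L^2}^2\le\frac{C_k}{1+t}\,E_k.$$
Integrating by parts in (4), and using $a\ge\lambda$ and Young's inequality, we obtain
$$\begin{aligned}
E_k'&=-2\int a\,|\partial_y^{k+1}A|^2\,dy-2\int\langle\partial_y^{k+1}A,R_k\rangle\,dy\\
&\le-\lambda E_{k+1}+\lambda^{-1}\|R_k\|_{L^2}^2\\
&\le\Big(-\lambda+\frac{C_k}{1+t}\Big)E_k.
\end{aligned}$$
Hence $E_k(t)\le E_k(0)(1+t)^{C_k}e^{-\lambda t}$.

Equation (4) preserves the mean value $\bar\alpha$ of $A$, so $\|A-\bar\alpha\|_{C^k}\le C_kE_{k+1}^{1/2}$. With $\delta=\lambda/3$ we conclude that
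$$\|A(\cdot,t)-\bar\alpha\|_{C^k}\le C_ke^{-\delta t}\qquad\text{for all }k\text{ and all }t<t_*.\tag{9}$$

By (4), (9) and Step 2, every space-time derivative of $A$ is bounded. If $t_*$ were finite, $A$ would extend smoothly to $t=t_*$ with values in $\mathcal P$, and (F1) would continue it further. So $t_*=\infty$.

### Step 5. The change of variable converges

By (9), $a_y$ and all its $y$-derivatives are $O(e^{-\delta t})$. Since $(\log h_x)_t=\frac12a_{yy}(h,t)$, we get $C^{-1}\le h_x\le C$.

Let $k\ge2$, and suppose that $\partial_x^jh$ is bounded for $1\le j<k$. Differentiating $h_t=\frac12a_y(h,t)$ gives
$$|\partial_t\partial_x^kh|\le C_ke^{-\delta t}\big(1+|\partial_x^kh|\big),$$
so $\partial_x^kh$ is bounded by Gronwall's inequality. By induction this holds for every $k\ge1$. It follows that $|\partial_t\partial_x^kh|\le C_ke^{-\delta t}$ for every $k\ge0$.

Thus $h(\cdot,t)$ converges in every $C^k$, at rate $e^{-\delta t}$, to a limit $h_\infty$. The limit lies in $\mathcal D$ because $h_\infty'\ge C^{-1}$. Theorem 3 now follows from (5) and (9). ∎

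**Remark (origin of the method).** If $\alpha=F_x$, then (3) is the derivative of $F_t=F_{ss}$. This is an analogue of curve shortening in the space of symmetric matrices, with length element $(\det F_x)^{1/3}dx$. Step 1 writes the curve as a graph over its trace, and is an instance of DeTurck's trick [DeT]. Lambert and Lotay [LL] treat a different reduction of the $G_2$-Laplacian flow as a mean curvature flow.

The commutator in Step 3 is used as in Gage–Hamilton [GH]. Controlling higher derivatives by energy and interpolation is classical; see [Ham]. Step 5 is the usual way to undo a gauge that converges exponentially; compare [LW2].

## 4. Proof of Theorem 1

**Normalisation.** An invariant closed triple has the form
$$\omega_i=b_{ij}(x)\,dx\wedge dx_j+\eta_i,$$
where the $\eta_i$ are constant 2-forms on $\mathbb T^3$. They are linearly independent, since $\xi_i\eta_i=0$ implies $(\xi_i\omega_i)^2=0$.

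Replacing $\omega$ by $M\omega$, with $M\in GL(3,\mathbb R)$ constant, replaces $Q$ by $|\det M|^{-2/3}MQM^T$ and $g$ by $|\det M|^{1/3}g$. This operation therefore commutes with (1) up to a constant rescaling of time. So in proving (a)–(c) we may assume $\eta_i=\frac12\epsilon_{ijk}\,dx_j\wedge dx_k$, as is already the case in symmetric normal form.

Splitting $b$ into symmetric and skew parts puts $\omega$ in the form (2), say $\omega=\omega[\alpha_0,\gamma]$. The symmetric matrix $\alpha_0$ is definite because $\omega$ is hypersymplectic. After the reflection $x\mapsto-x$ if necessary, it is positive definite. By (2), $\bar\omega=\omega[\bar\alpha,\bar\gamma]$, where $\bar\alpha$ and $\bar\gamma$ are the mean values of $\alpha_0$ and $\gamma$.

**(a)** By Lemma 2 and Theorem 3, the flow is $\omega(t)=\omega[\alpha(t),\gamma]$. It exists for all time and converges exponentially in every $C^k$ to $\omega[h_\infty'\bar\alpha,\gamma]$.

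The functions $f_j(x)=\bar\gamma_jh_\infty(x)-\int_0^x\gamma_j$ are periodic, and they vanish in symmetric normal form. The maps
$$\Phi_\rho(x,x_j)=\big((1-\rho)x+\rho h_\infty(x),\ x_j+\rho f_j(x)\big),\qquad0\le\rho\le1,$$
form an isotopy of $\mathbb T^4$ from the identity to $\Phi:=\Phi_1$. We have
$$\Phi^*dx=h_\infty'\,dx,\qquad\Phi^*(dx_j-\bar\gamma_j\,dx)=dx_j-\gamma_j\,dx.$$
Hence $\Phi^*\bar\omega=\omega[h_\infty'\bar\alpha,\gamma]$, as required.

**(b)** Take $G(t)=\Phi_{\chi(t)}^{-1}$, where $\chi:[0,\infty)\to[0,1]$ is smooth, $\chi(0)=0$, and $\chi(t)=1$ for $t\ge1$.

**(c)** The triple $\bar\omega$ is hypersymplectic because $\bar\alpha>0$. Its matrix $Q$ and its metric have constant coefficients, so it is hyperkähler and flat.

Uniqueness is classical, and we recall the argument. Let $\omega'$ be hyperkähler and cohomologous to $\omega$, and write $x_0=x$. For $0\le p\le3$ let $dx_p+du_p$ be the harmonic representative of $[dx_p]$ for the metric of $\omega'$. That metric is Ricci-flat, so these four forms are parallel by Bochner's formula. They are therefore pointwise independent.

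Thus $\Psi=\mathrm{id}+u$ is a local diffeomorphism of $\mathbb T^4$ homotopic to the identity, and hence a diffeomorphism. The parallel forms $\omega_i'$ have constant coefficients in the parallel coframe $\Psi^*dx_p$. Their cohomology classes determine these coefficients, so $\omega'=\Psi^*\bar\omega$.

**(d)** Being hypersymplectic is a $C^0$-open condition on closed triples. Follow the flow up to a large time, and then follow the straight segment to $\Phi^*\bar\omega$. This deforms $\omega$ to a hyperkähler structure through cohomologous hypersymplectic structures. If $\int\omega_i\wedge\omega_j=2\delta_{ij}$, the final constant matrix $Q$ is a multiple of $I$ with determinant 1, so $Q=I$. This is Donaldson's conjecture for $\omega$.

Moser's trick along the same path shows that $\xi_i\omega_i$ is a pull-back of $\xi_i\bar\omega_i$ by a diffeomorphism. A constant symplectic form admits a constant compatible complex structure, so it is the Kähler form of a flat metric. The same is then true of $\xi_i\omega_i$. ∎
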